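\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}[section]

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bS{\mathbb{S}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Stokes system]{Unbounded solutions of Stokes systems with piecewise constant viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stationary Stokes flow of two Newtonian fluids in $\bR^3$, separated by a single polyhedral cone, can have finite energy and unbounded velocity at the vertex.
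For a large viscosity ratio, the solution is almost as singular as finite energy permits.
Thus the De Giorgi--Nash theorem, the usual pointwise bound for the Green function, and the $W^{1,q}$-estimate for any fixed $q>2$ all fail for a scalar viscosity with two values and finitely many flat interfaces.
The singularity has to oscillate: for a viscosity that is constant along rays, no solution is homogeneous of a real negative degree.
We also obtain unbounded displacements at a vertex between two isotropic elastic materials.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

The subject of this paper is the stationary Stokes system
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
\cL u+\nabla p&=0,\\
\dv u&=0
\end{aligned}
\right.
\end{equation}
in three dimensions, where
$$
\cL u=\dv(\mu\,\cE u),\qquad \cE u=\tfrac12\big(Du+(Du)^{\top}\big),
$$
and the viscosity $\mu$ is a scalar function bounded between two positive constants.
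If $\mu$ takes two values, then \eqref{stokes} describes two Newtonian fluids whose velocities and tractions agree on the interface.

Much is known when the interfaces are regular.
Choi-Dong \cite{CD} proved that $Du$ and $p$ are locally bounded if the coefficients have Dini mean oscillation in all directions but one.
This covers any family of parallel planes, with any viscosity ratio.
Their result was extended to finitely many $C^{1,\rm Dini}$ interfaces by Choi-Dong-Xu \cite{CDX}, and higher regularity was studied by Dong-Li-Xu \cite{DLX}.
For transmission problems across Lipschitz graphs, see Escauriaza-Seo \cite{ES} and Mitrea-Wright \cite{MW}.
For systems on polyhedral partitions, Knees \cite{Kn} obtained higher differentiability under a quasi-monotonicity condition on the arrangement of the materials.

Each of these results restricts the geometry, and one may ask whether some restriction is needed just to bound the velocity.
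The question matters for Green functions.
Their construction in \cite{CL}, with the bound $|G(x,y)|\le C|x-y|^{-1}$, takes the H\"older continuity of weak solutions as a hypothesis.
For the equation $\dv(\mu\nabla u)=0$ the hypothesis is the De Giorgi--Nash theorem.
For the Stokes system in the plane it follows from the higher integrability of $Du$; see \cite{GM}.
It fails for general elliptic systems by the examples of De Giorgi \cite{DG} and Maz'ya \cite{Ma}, but their coefficients are strongly anisotropic and turn continuously around the singular point.
For a single Newtonian fluid with the no-slip condition, the velocity is bounded at the vertex of a cone of any shape; see Kozlov-Maz'ya-Schwab \cite{KMS} and \cite{KMR}.

We prove that two Newtonian fluids behave differently.
For every large $\nu$, we find a spherical polygon $\Sigma$ such that \eqref{stokes}, with $\mu=\nu$ in the cone over $\Sigma$ and $\mu=1$ outside, has a weak solution
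\begin{equation}\label{intro}
u(x)=\re\big(|x|^{\lambda}\,U(x/|x|)\big),\qquad -\tfrac12<\re\lambda\le-\tfrac12+C\nu^{-1/26};
\end{equation}
see Theorem \ref{M1}.
The lower bound on $\re\lambda$ is exactly the condition of finite energy.
Hence parallel planes always give a Lipschitz velocity, while finitely many planes through one point give no gain of integrability independent of $\nu$.
The exponent in \eqref{intro} is not real, and Theorem \ref{M2} shows that it cannot be.
Theorem \ref{M3} is the corresponding counterexample in isotropic elasticity.

Our argument starts from a family of symmetric forms on the sphere, depending on $z=(1-\lambda)(2+\lambda)$.
For constant viscosity, this parameter and the associated variational structure go back to \cite{KMS}.
The forms are positive for real $z>2$, whatever the viscosity is.
To produce nonreal eigenvalues next to this half-line, we build on the sphere a small hydraulic mechanism, made of a block, a sealed chamber, and a piston, which moves with very little dissipation only when $z$ is close to $3$.
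Rouch\'e's theorem then yields an eigenvalue.
The parts of the mechanism are laminates of the two fluids, and we pass from laminates to polygons by the $H$-convergence method of Murat-Tartar \cite{MT} and the lamination formula of Francfort-Murat \cite{FM}.
The idea of assembling mechanisms from isotropic phases of high contrast comes from the theory of composites; see Milton-Cherkaev \cite{MC} and Camar-Eddine--Seppecher \cite{CS}.
Here there is the additional restriction that the entire structure be constant along rays.

Section \ref{Sec2} contains the statements.
Section \ref{Sec3} reduces the problem to the sphere and collects the lemmas on eigenvalues.
The theorems are proved in Section \ref{Sec4}, and three technical lemmas are left to the Appendix.

\section{Main results}\label{Sec2}

We write $B_r$ for the ball of radius $r$ centered at the origin of $\bR^3$, and $\bS=\partial B_1$.
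A \emph{polygon} is an open subset of $\bS$ bounded by one simple closed curve that consists of finitely many arcs of great circles.
For $\Sigma\subset\bS$ and $\nu>1$, set
$$
\mu_{\Sigma,\nu}(x)=
\begin{cases}
\nu&\text{if }\, x/|x|\in\Sigma,\\
1&\text{otherwise}.
\end{cases}
$$
Functions may be complex-valued, and the products $\cdot$ and $:$ are bilinear.
A pair $(u,p)\in W^{1,2}_{\rm loc}(\bR^3)^3\times L^2_{\rm loc}(\bR^3)$ is a weak solution of \eqref{stokes} if $\dv u=0$ and
$$
\int_{\bR^3}\mu\,\cE u:\cE\phi\,dx+\int_{\bR^3}p\dv\phi\,dx=0\quad\text{for all }\,\phi\in C^\infty_0(\bR^3)^3.
$$
We call $u$ homogeneous of degree $\lambda\in\bC$ if $u(tx)=t^\lambda u(x)$ for all $t>0$.

\begin{theorem}\label{M1}
There are constants $\nu_0>1$ and $C_0>0$ with the following property.
For every $\nu\ge\nu_0$, there exist a polygon $\Sigma$ and a number $\lambda\in\bC\setminus\bR$ with
\begin{equation}\label{exponent}
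-\tfrac12<\re\lambda\le-\tfrac12+C_0\nu^{-1/26}<0
\end{equation}
such that \eqref{stokes} with $\mu=\mu_{\Sigma,\nu}$ has a weak solution $(u,p)$, where $u\ne0$ is homogeneous of degree $\lambda$.
Moreover, the following hold.
\begin{enumerate}[$(a)$]
\item
The real solution $\re u$ is unbounded near the origin, and
$$
\re u\notin L^q(B_1)^3\,\text{ if }\,q\ge\frac{3}{|\re\lambda|},\qquad
\cE(\re u)\notin L^q(B_1)^{3\times3}\,\text{ if }\,q\ge\frac{3}{1-\re\lambda}.
$$
\item
For $f\in L^\infty(B_2)^3$, let $v_f\in W^{1,2}_0(B_2)^3$ be the velocity that solves $\cL v+\nabla\pi=-f$ and $\dv v=0$ in $B_2$.
There is no constant $C$ such that
\begin{equation}\label{green}
|v_f(x)|\le C\int_{B_2}\frac{|f(y)|}{|x-y|}\,dy\quad\text{for all $f$ and a.e. }\,x\in B_2.
\end{equation}
\end{enumerate}
\end{theorem}

As $\nu\to\infty$, the two exponents in $(a)$ tend to $6$ and $2$, which are those of the energy space.
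The next result shows that the oscillation in \eqref{intro} cannot be avoided.

\begin{theorem}\label{M2}
Let $\mu$ be measurable, homogeneous of degree $0$, and bounded between two positive constants.
Let $(u,p)$ be a weak solution of \eqref{stokes} such that $u$ is homogeneous of a real degree $\lambda\in(-1/2,0]$.
Then $u=0$ if $\lambda<0$, and $u$ is constant if $\lambda=0$.
\end{theorem}

The last result concerns two isotropic elastic materials with a common Poisson ratio close to $1/2$.

\begin{theorem}\label{M3}
Let $\mu=\mu_{\Sigma,\nu}$ and $\lambda$ be as in Theorem \ref{M1}.
For every sufficiently large $\Lambda$, the Lam\'e system
$$
\dv\big(\mu\,(\cE u+\Lambda(\dv u)I)\big)=0\quad\text{in }\,\bR^3
$$
has a nonzero weak solution in $W^{1,2}_{\rm loc}(\bR^3)^3$ that is homogeneous of a degree $\lambda_\Lambda$, and $\lambda_\Lambda\to\lambda$ as $\Lambda\to\infty$.
In particular, this solution is unbounded near the origin.
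\end{theorem}

\begin{remark}
The only property of polygons that we use is that they approximate every measurable subset of $\bS$ in measure.
Therefore $\Sigma$ can also be taken to be a finite union of caps with disjoint closures, or a domain bounded by one smooth simple closed curve.
Adding independent variables gives examples in every dimension $d\ge3$.
\end{remark}

\begin{remark}
The ratio $\nu$ cannot be close to $1$, since then $Du\in L^q_{\rm loc}$ for some $q>3$ by perturbation from constant viscosity.
We do not determine the smallest possible ratio, and we have not tried to optimize the power $1/26$.
The proof gives no bound on the number of sides of $\Sigma$.
\end{remark}

\section{Preliminary lemmas}\label{Sec3}

\begin{notation}
We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$, and $X\sim Y$ if also $Y\lesssim X$.
Any further dependence of $C$ is shown by subscripts.
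\end{notation}

On $\bS$, the symbols $\nabla$ and $\dv$ denote the intrinsic operators.
For a tangent vector field $V$, let $EV$ be the symmetric part of $\nabla V$ and let $E_0V$ be the trace-free part of $EV$.
Define the Hilbert space of tangent fields
$$
H=\{V\in W^{1,2}(\bS):\dv V\in W^{1,2}(\bS)\}.
$$
For $z\in\bC$ and $V\in H$, set
$$
e_z(V)=(b,\ \nabla b+zV,\ E_0V),\qquad b=\dv V.
$$
At each point, this triple belongs to the direct sum of the scalars, the tangent vectors, and the trace-free symmetric tangent tensors.
Let $N_z$ be the map that multiplies the three summands by $\frac32(z-2)$, $\frac12$, and $z$, respectively.
In this section $\nu>1$ is fixed.

\begin{definition}
A \emph{medium} is a measurable field $A$ on $\bS$ of real symmetric maps of this direct sum that preserve each summand and satisfy $1\le A\le\nu$.
We set
$$
a^A_z(V,W)=\int_\bS N_zA\,e_z(V)\cdot e_z(W),\qquad V,W\in H,
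$$
and regard $a^A_z$ also as an operator from $H$ to its dual $H^*$.
We call $z$ an \emph{eigenvalue} of $A$ if this operator is not injective.
\end{definition}

A scalar function $\mu$ on $\bS$ with $1\le\mu\le\nu$ is a medium.
By Korn's inequality, for $z$ in a compact subset of $\{\re z>2\}$ we have
\begin{equation}\label{garding}
\re a_z^A(V,\overline V)\ge c\|V\|_H^2-C\|V\|_{L^2(\bS)}^2,
\end{equation}
where $c,C>0$ do not depend on $A$.
Thus $a_z^A$ is a holomorphic family of Fredholm operators of index zero in $\{\re z>2\}$.
For real $z>2$ it is coercive by Lemma \ref{korn1}.
Hence, by the analytic Fredholm theorem,
\begin{equation}\label{isolated}
\text{the eigenvalues of $A$ in $\{\re z>2\}$ are isolated and not real.}
\end{equation}

The first lemma relates eigenvalues to homogeneous solutions.
We write $r=|x|$ and $\omega=x/|x|$, and for $V\in H$ we define
$$
u_{\lambda,V}=r^\lambda\big((\dv V)(\omega)\,\omega-(\lambda+2)V(\omega)\big).
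$$

\begin{lemma}\label{reduction}
Let $\mu=\mu(\omega)$ satisfy $1\le\mu\le\nu$, let $-1/2<\re\lambda\le0$, and set $z=(1-\lambda)(2+\lambda)$.
The velocities of weak solutions of \eqref{stokes} that are homogeneous of degree $\lambda$ are exactly the fields $u_{\lambda,V}$ with $V\in H$ and $a_z^\mu(V,\cdot)=0$.
\end{lemma}

\begin{proof}
Let $u=r^\lambda(b\,\omega+v)$, where $v$ is tangent to $\bS$.
Denote by $g$ the metric of $\bS$ and by $\odot$ the symmetrized tensor product.
Then
$$
\cE u=r^{\lambda-1}\big(\lambda b\,\omega\otimes\omega+\omega\odot(\nabla b+(\lambda-1)v)+Ev+b\,g\big),
$$
and $\dv u=r^{\lambda-1}((\lambda+2)b+\dv v)$.
Hence the divergence-free fields of any degree $\lambda\ne-2$ with $b,v\in W^{1,2}(\bS)$ are the fields $u_{\lambda,V}$ with $V\in H$, and
\begin{equation}\label{strain}
\cE u_{\lambda,V}=r^{\lambda-1}\big(\lambda b\,(\omega\otimes\omega-\tfrac12g)+\omega\odot(\nabla b+zV)-(\lambda+2)E_0V\big).
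\end{equation}
The number $\lambda'=-1-\lambda$ gives the same $z$, and we have $\lambda\lambda'=z-2$ and $(\lambda+2)(\lambda'+2)=z$.
Therefore,
\begin{equation}\label{pairing}
\int_\bS\mu\,\cE u_{\lambda,V}:\cE u_{\lambda',W}=a^\mu_z(V,W).
\end{equation}

Suppose that $a^\mu_z(V,\cdot)=0$, and set $u=u_{\lambda,V}$.
Since $\re\lambda>-1/2$, we have $u\in W^{1,2}_{\rm loc}(\bR^3)^3$.
If $\phi\in C_0^\infty(\bR^3\setminus\{0\})^3$ is divergence-free, then $\int_0^\infty t^{\lambda}\phi(tx)\,dt$ is divergence-free and homogeneous of degree $\lambda'$, so it equals $u_{\lambda',W}$ for some $W$.
Polar coordinates and \eqref{pairing} give
$$
\int_{\bR^3}\mu\,\cE u:\cE\phi\,dx=a_z^\mu(V,W)=0.
$$
A general divergence-free $\phi\in C_0^\infty(\bR^3)^3$ is a limit of such fields in $W^{1,2}$.
Indeed, write $\phi=\operatorname{curl}\psi$ with $\psi(0)=0$, and subtract $\operatorname{curl}(\eta(x/\varepsilon)\psi)$, where $\eta\in C_0^\infty(B_1)$ equals $1$ near the origin.
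The subtracted field has norm $O(\varepsilon^{1/2})$.
The existence of $p\in L^2_{\rm loc}(\bR^3)$ now follows as usual; see \cite[Chapter III]{Ga}.

Conversely, let $(u_{\lambda,V},p)$ be a weak solution.
Since $\nabla p$ is homogeneous and $\lambda\neq1$, we may subtract a constant to make $p$ homogeneous of degree $\lambda-1$.
Take $\eta(r)u_{\lambda',W}$ as a test function, where $\eta\in C_0^\infty((0,\infty))$.
The terms containing $\eta'$ add up to a multiple of $\int\eta'\,dr=0$, and what remains is $a_z^\mu(V,W)\int\eta\,r^{-1}dr=0$.
\end{proof}

Next we show that eigenvalues survive homogenization.
For media $A_k$ and $A$, we write $A_k\rightharpoonup A$ if the following holds along every subsequence: whenever
\begin{equation}\label{hconv}
z_k\to z,\quad \re z>2,\quad V_k\to V\,\text{ weakly in }H,\quad a^{A_k}_{z_k}(V_k,\cdot)\to f\,\text{ in }H^*,
\end{equation}
we have $a^A_z(V,\cdot)=f$.
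By the dominated convergence theorem, this is the case if $A_k\to A$ a.e.

\begin{lemma}\label{stability}
Let $A_k\rightharpoonup A$, and let $O\subset\{\re z>2\}$ be an open set containing an eigenvalue $z_*$ of $A$.
Then $O$ contains an eigenvalue of $A_k$ for all large $k$.
\end{lemma}

\begin{proof}
By \eqref{isolated}, there is a closed disc $\Delta\subset O$ centered at $z_*$ with no eigenvalue of $A$ on $\partial\Delta$.
We claim that $(a_z^{A_k})^{-1}$ exists and is bounded uniformly for $z\in\partial\Delta$ and large $k$.
Otherwise, along a subsequence we have \eqref{hconv} with $z\in\partial\Delta$, $\|V_k\|_H=1$, and $f=0$.
Then $V=0$, so $V_k\to0$ in $L^2(\bS)$, contrary to \eqref{garding}.

Suppose that infinitely many $A_k$ have no eigenvalue in $\Delta$.
By the maximum principle, the corresponding operators $(a_{z_*}^{A_k})^{-1}$ are uniformly bounded.
Given $f\in H^*$, a weak limit of $(a_{z_*}^{A_k})^{-1}f$ then solves $a^A_{z_*}(V,\cdot)=f$.
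Thus $a^A_{z_*}$ is surjective.
Since its index is zero, it is injective, which is a contradiction.
\end{proof}

We now introduce the laminates.
We use the coordinates $y=(y_1,y_2)$ given by
$$
\omega=\Big(\sqrt{1-y_2^2}\cos y_1,\ \sqrt{1-y_2^2}\sin y_1,\ y_2\Big),
$$
and set $Q=(-1/2,1/2)^2$.
The area element is $dy$, the field $\partial_1$ is an infinitesimal rotation, $|\partial_1|^2=1-y_2^2$, and $\nabla y_1=(1-y_2^2)^{-1}\partial_1$.
For $V=V^1\partial_1+V^2\partial_2$, we have $\dv V=D_1V^1+D_2V^2$, and the components of $EV$ in the orthonormal frame are
\begin{equation}\label{components}
\begin{gathered}
E_{11}=D_1V^1-\frac{y_2V^2}{1-y_2^2},\qquad E_{22}=D_2V^2+\frac{y_2V^2}{1-y_2^2},\\
2E_{12}=(1-y_2^2)D_2V^1+\frac{D_1V^2}{1-y_2^2}.
\end{gathered}
\end{equation}
On $Q$, let
$$
\varphi_1=y_1,\quad\varphi_2=y_2,\quad\varphi_3=y_1+y_2,\quad\varphi_4=y_1-y_2,\qquad n_j=\nabla\varphi_j/|\nabla\varphi_j|.
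$$
Let $P_j$ be the orthogonal projection onto the span of $(0,n_j,0)$ and $(0,0,n_j\odot n_j^\perp)$.
These are the strains in which the cones over the level curves of $\varphi_j$ slide along one another.

For $\{\kappa,\kappa'\}=\{1,\nu\}$ and $\mathbf t=(t_1,\ldots,t_4)$ with $t_j\ge0$ and $t:=\sum_jt_j<1$, define
$$
L_{\kappa,\mathbf t}=\kappa+(1-t)\bigg(\frac1{\kappa'-\kappa}+\frac1\kappa\sum_{j=1}^4t_jP_j\bigg)^{-1}.
$$
On an eigenspace of $\sum_j t_jP_j$ with eigenvalue $\gamma\in[0,t]$, we have
\begin{equation}\label{moduli}
L_{1,\mathbf t}=1+\frac{(1-t)(\nu-1)}{1+\gamma(\nu-1)},\qquad
L_{\nu,\mathbf t}=\nu\,\frac{1+(t-\gamma)(\nu-1)}{\nu-\gamma(\nu-1)}.
\end{equation}
In particular, $1\le L_{\kappa,\mathbf t}\le\nu$, and $L_{\kappa,0}=\kappa'$ is one of the two fluids.
We say that a medium is \emph{laminated} if it equals $1$ outside $Q$, and $Q$ is divided into finitely many measurable sets, on each of which it equals some $L_{\kappa,\mathbf t}$.

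\begin{lemma}\label{laminate}
If a laminated medium $A$ has an eigenvalue in an open set $O\subset\{\re z>2\}$, then there is a polygon $\Sigma$ such that $\mu_{\Sigma,\nu}$ has an eigenvalue in $O$.
\end{lemma}

\begin{proof}
Suppose that $A=L_{\kappa,\mathbf t}$ on a set $G$ of the partition, and that $t_j>0$.
Let $A'=L_{\kappa,\mathbf t'}$, where $\mathbf t'$ is obtained by replacing $t_j$ with $0$.
With $\theta=t_j/(1-t+t_j)$, we have
\begin{equation}\label{FM}
(1-\theta)(A-\kappa)^{-1}=(A'-\kappa)^{-1}+\theta\kappa^{-1}P_j\quad\text{on }\,G.
\end{equation}
Let $\chi_k$ be the characteristic function of the set where the fractional part of $k\varphi_j$ exceeds $\theta$.
Set $A_k=\chi_kA'+(1-\chi_k)\kappa$ on $G$ and $A_k=A$ elsewhere.

We claim that $A_k\rightharpoonup A$.
Assume \eqref{hconv}, and set
$$
e_k=e_{z_k}(V_k),\qquad q_k=(A_k-\kappa)e_k,\qquad g_k=(I-P_j)e_k+\kappa^{-1}P_jA_ke_k.
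$$
Along a subsequence, $e_k$ and $q_k$ converge weakly in $L^2$ to $e=e_z(V)$ and some $q$.
Since $g_k=e_k+\kappa^{-1}P_jq_k$, and $q_k=0$ on $G\cap\{\chi_k=0\}$, we have
$$
\big((A'-\kappa)^{-1}+\kappa^{-1}P_j\big)q_k=\chi_kg_k\quad\text{on }\,G.
$$
By Lemma \ref{divcurl}, the right-hand side converges weakly to $(1-\theta)(e+\kappa^{-1}P_jq)$.
In view of \eqref{FM}, this gives $q=(A-\kappa)e$ on $G$.
Hence $A_ke_k\to Ae$ weakly in $L^2(\bS)$, and the claim follows.

By Lemma \ref{stability}, some $A_k$ has an eigenvalue in $O$.
This medium is laminated, and the total number of its nonzero parameters $t_j$ is smaller by one.
After finitely many steps we reach a medium $\mu_{F,\nu}$, with $F\subset\bS$ measurable, that has an eigenvalue in $O$.
Finally, approximate $F$ in measure by finitely many disjoint closed geodesic triangles, and join them by thin corridors along a tree.
This gives polygons $\Sigma_k$ with $\mu_{\Sigma_k,\nu}\to\mu_{F,\nu}$ a.e., and we apply Lemma \ref{stability} once more.
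\end{proof}

The last lemma of this section will produce the eigenvalue.

\begin{lemma}\label{rouche}
Let $\cH$ be a real Hilbert space, $X\subset\cH$ a closed subspace, $q\in\cH$, $\ell\in X^*$, and $M\ge1$.
Let $T:X\to\cH$ be linear and $J:\cH\to\cH$ be symmetric.
Assume that
$$
\|T\|\le M,\qquad\|J\|\le M,\qquad\dist(q,X)\ge\|q\|/M.
$$
Complexify these objects, extending the inner product $\langle\cdot,\cdot\rangle$ bilinearly, and set
$$
\Phi_sf=f+sTf+s\ell(f)q.
$$
If $n:=\|\ell\|\,\|q\|$ is larger than a constant depending only on $M$, then there are $s\in\bC$ with $|s|<2M/n$ and a nonzero $f\in X$ such that
\begin{equation}\label{degenerate}
\big\langle(I+sJ)\Phi_sf,\Phi_sf'\big\rangle=0\quad\text{for all }\,f'\in X.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\|\ell\|=1$ and $\|q\|=n$.
The form in \eqref{degenerate} equals
$$
\beta_s+s(\ell\otimes m_s+m_s\otimes\ell)+s^2c_s\,\ell\otimes\ell,
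$$
where
\begin{gather*}
\beta_s(f,f')=\big\langle(I+sJ)(f+sTf),f'+sTf'\big\rangle,\\
m_s(f)=\big\langle(I+sJ)q,f+sTf\big\rangle,\qquad c_s=\big\langle(I+sJ)q,q\big\rangle.
\end{gather*}
Since $\beta_s=\langle\cdot,\cdot\rangle+O(|s|)$, it is invertible for small $s$.
Here and below, the constants depend only on $M$.
Let $[\cdot,\cdot]_s$ be the inverse form on $X^*$.
The above perturbation of $\beta_s$ has rank at most two, and the perturbed form is degenerate exactly at the zeros of the determinant
$$
F(s)=\big(1+s[\ell,m_s]_s\big)^2+s^2[\ell,\ell]_s\big(c_s-[m_s,m_s]_s\big).
$$
Set $\alpha=[\ell,m_0]_0/n\in[-1,1]$ and $\delta=\dist(q,X)/n\in[1/M,1]$.
Then
$$
[\ell,\ell]_s=1+O(|s|),\quad[\ell,m_s]_s=n\big(\alpha+O(|s|)\big),\quad c_s-[m_s,m_s]_s=n^2\big(\delta^2+O(|s|)\big).
$$
Therefore, for $|\sigma|\le2M$,
$$
F(\sigma/n)=\big(1+(\alpha+i\delta)\sigma\big)\big(1+(\alpha-i\delta)\sigma\big)+O(1/n).
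$$
The polynomial on the right has its zeros in $|\sigma|\le M$ and modulus at least $1$ on $|\sigma|=2M$.
The lemma follows from Rouch\'e's theorem.
\end{proof}

\section{Proof of Theorems \ref{M1}, \ref{M2}, and \ref{M3}}\label{Sec4}

\subsection{Proof of Theorem \ref{M1}}
Set $h=\nu^{-1/26}$, which we assume to be small, and define $w$ by
\begin{equation}\label{width}
2w=3h^3-h^5.
\end{equation}
We use the following subsets of $Q$:
\begin{align*}
\Omega&=(-\tfrac14,\tfrac14)^2\cup\big([\tfrac14,\tfrac12)\times(-w-h^6,w+h^6)\big)&&\text{(a chamber with a slot)},\\
K&=(-h,0)\times(-h,h)&&\text{(the block)},\\
R&=(0,\tfrac12)\times(-w,w)&&\text{(the piston)}.
\end{align*}
The set $Q\setminus\overline\Omega$ is the wall.
The rest of the chamber and the slot is divided into
$$
\Omega_-=(\Omega\cap\{y_1<0\})\setminus K,\qquad\Omega_+=(\Omega\cap\{y_1>0\})\setminus R.
$$
With $\mathbf 1=(1,1,1,1)$, define a laminated medium by
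$$
A=
\begin{cases}
L_{\nu,\,h^{16}\mathbf 1/4}&\text{in }\,K,\\
L_{1,\,(1-h^{10})\mathbf 1/4}&\text{in }\,\Omega_-,\\
L_{1,\,\mathbf 1/8}&\text{in }\,\Omega_+,\\
L_{1,\,(1/4,1/4,0,0)}&\text{in }\,R,\\
\nu&\text{in }\,Q\setminus\Omega,\\
1&\text{in }\,\bS\setminus Q.
\end{cases}
$$

To compute its size, note that $n_3$ and $n_4$ make the angles $\pm\vartheta$ with $n_1$, where $\tan\vartheta=1-y_2^2\in[3/4,1]$.
The map $P_1+\cdots+P_4$ vanishes on scalars.
Its other eigenvalues are $1+2\cos^2\vartheta$, $1+2\sin^2\vartheta$, $2\sin^22\vartheta$, and $2+2\cos^22\vartheta$, all of which lie in $[1,3]$.
The map $P_1+P_2$ vanishes on scalars and on the tensor $n_1\otimes n_1-n_2\otimes n_2$, and its other eigenvalues are $1,1,2$.
Thus, by \eqref{moduli}, for any square integrable triple $e=(b,S,E)$,
\begin{equation}\label{norm}
\begin{aligned}
\|e\|^2:={}&\int_\bS N_3Ae\cdot\overline e\sim\int_\bS|e|^2+h^{-10}\int_K|e|^2+h^{-16}\int_{\Omega_-}|b|^2\\
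&+h^{-26}\bigg(\int_{\Omega_+\cup R}|b|^2+\int_R|E_{11}-E_{22}|^2+\int_{Q\setminus\Omega}|e|^2\bigg).
\end{aligned}
\end{equation}
For $V\in H$, we abbreviate $\|V\|=\|e_3(V)\|$.

The medium is invariant under the reflection $y_2\mapsto-y_2$.
Let $H_e$ be the subspace of fields in $H$ that are invariant under it, so that $V^1$ is even and $V^2$ is odd in $y_2$.
The speed of the piston is
$$
\ell(V)=\frac1{2w}\int_{-w}^wV^1(0,y_2)\,dy_2.
$$

The idea of the construction is as follows.
A field of small energy is close to $\ell\partial_1$ in $K$, and there $\nabla b+zV$ is small, while $b$ nearly vanishes on $y_1=0$.
Hence $b\approx z\ell|y_1|$ in $K$, and the block produces the flux $z\ell h^3$.
The chamber is sealed, so this flux has to leave with the piston, which carries $2w\ell\approx3\ell h^3$.
The two amounts agree only for $z\approx3$.
The next two lemmas give the estimates behind this description.

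\begin{lemma}\label{lower}
Let $V\in H_e$ and $b=\dv V$.
Then
\begin{gather}
\label{basic}
\|V\|_H+h^{-13}\|V\|_{W^{1,2}(Q\setminus\overline\Omega)}+h^{-11/2}\|V-\ell(V)\partial_1\|_{L^2(K)}\lesssim\|V\|,\\
\label{stress}
\bigg|\int_K(y_1+h)(\nabla b+3V)\cdot\partial_1\bigg|\lesssim h^{15/2}\|V\|.
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $\|V\|=1$.
The wall is a union of five rectangles with sides at least $1/4$.
Hence the first two terms in \eqref{basic} are bounded by \eqref{norm} and Lemma \ref{korn1}.
The third is bounded by Lemma \ref{korn2}, since $\|EV\|_{L^2(K)}\lesssim h^5$.

We claim that
\begin{equation}\label{flux}
\bigg|\int_Kb-2w\ell(V)\bigg|\lesssim h^{15/2}.
\end{equation}
For $\tau\in(1/4,1/2)$, apply the divergence theorem in $\Omega\cap\{y_1<\tau\}$.
By \eqref{basic} and the trace inequality in the five rectangles, the flux through the wall is $O(h^{13})$.
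By \eqref{norm}, we have $\int_{\Omega\setminus K}|b|\lesssim h^8$.
Therefore,
\begin{equation}\label{gauss}
\int_Kb=\int_{-w}^wV^1(\tau,y_2)\,dy_2+2\int_w^{w+h^6}V^1(\tau,y_2)\,dy_2+O(h^8).
\end{equation}
By \eqref{components}, the first integral on the right differs from $2w\ell(V)$ by at most
$$
\int_R|D_1V^1|\le\int_R|E_{11}|+2w\int_R|V^2|\lesssim h^{13}+w^2\int_R|D_2V^2|\lesssim h^{13}+w^{5/2}\lesssim h^{15/2}.
$$
Here we used $2E_{11}=b+(E_{11}-E_{22})$, the oddness of $V^2$, and $\|V\|_H\lesssim1$.
In the gap $\Gamma=(1/4,1/2)\times(w,w+h^6)$, integration from the wall gives
$$
\int_\Gamma|V^1|\le h^6\int_{1/4}^{1/2}|V^1(y_1,w+h^6)|\,dy_1+h^6\int_\Gamma|D_2V^1|\lesssim h^9.
$$
Averaging \eqref{gauss} over $\tau$, we obtain \eqref{flux}.

Next, the trace inequality in $G=(0,1/4)\times(-1/4,1/4)$ yields
$$
\int_{-h}^h|b(0,y_2)|^2\,dy_2\lesssim\|b\|_{L^2(G)}\|b\|_{W^{1,2}(G)}\lesssim h^{13}.
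$$
Integrating by parts, we get
$$
\int_K(y_1+h)D_1b=h\int_{-h}^hb(0,y_2)\,dy_2-\int_Kb=-\int_Kb+O(h^8).
$$
Finally, \eqref{width} says that $3\int_K(y_1+h)|\partial_1|^2=2w$.
Since $\|y_1+h\|_{L^2(K)}\lesssim h^2$, it follows from \eqref{basic} that
$$
3\int_K(y_1+h)V\cdot\partial_1=2w\ell(V)+O(h^{15/2}).
$$
Adding the last two identities and using \eqref{flux}, we obtain \eqref{stress}.
\end{proof}

\begin{lemma}\label{upper}
There is a real field $V_0\in H_e$ such that $\ell(V_0)=1$ and $\|V_0\|\lesssim h^{-3}$.
\end{lemma}

\begin{proof}
Let $\theta(y_2)$ be the even continuous function that equals $1$ on $[0,w]$, is linear on $[w,w+h^6]$, and vanishes on $[w+h^6,1)$.
Let $\Theta$ be its odd primitive, and set $m=\int\theta=2w+h^6$.
Fix $\eta\in C_0^\infty((-1/4,1))$ with $\eta=1$ on $[-1/8,1/2]$.
Also fix $\zeta\in C_0^\infty((-1/8,1/8)^2)$, even in $y_2$, with $\zeta=1$ on $(-1/16,1/16)^2$.
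Define
$$
V_1=\big(\eta(y_1)\theta(y_2)+D_2\Psi\big)\partial_1-(D_1\Psi)\,\partial_2,\qquad\Psi=\zeta\,\big(y_2-\Theta(y_2)\big).
$$
Then $V_1=\partial_1$ in $K\cup R$, $V_1=0$ in the wall, $\dv V_1=\eta'\theta$, and $\|V_1\|_H^2\lesssim h^{-6}$.

Inside $Q$, the function $\eta'\theta$ vanishes outside $G_1=(-1/4,-1/8)\times(-1/4,1/4)$, and its integral over $G_1$ is $m$.
We move this source to the block.
Let
$$
b_0=c\,(-y_1)_+\big(1-h^{-8}\dist(y,K)\big)_+,
$$
where $c$ is chosen so that $\int b_0=m$.
Since $\int_K|y_1|=h^3$, we have $c=3+O(h^2)$.
Outside $K$, the support of $b_0$ has area $O(h^9)$, so that
\begin{equation}\label{collar}
\|b_0\|_{L^2(\bS)}\lesssim h^2,\qquad\int_{\Omega_-}\big(h^{-16}b_0^2+|\nabla b_0|^2\big)\lesssim h^{-5}.
\end{equation}
Set $G_2=(-1/4,0)\times(-1/4,1/4)$.
By Bogovski\u{\i}'s theorem (see \cite[Chapter III]{Ga}), there are fields $Z_i\in W^{1,2}_0(G_i)$ such that
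$$
\dv Z_1=m|G_1|^{-1}-\eta'\theta\,\text{ in }G_1,\qquad\dv Z_2=b_0-m|G_1|^{-1}I_{G_1}\,\text{ in }G_2,
$$
with $\|Z_1\|_{W^{1,2}}\lesssim1$ and $\|Z_2\|_{W^{1,2}}\lesssim h^2$.
Here $I_G$ denotes the characteristic function of $G$.
By averaging, we may assume that both fields are invariant under the reflection.

Let $V_0=V_1+Z_1+Z_2$.
Its divergence is $b_0$ in $Q$ and $\eta'\theta$ outside $Q$.
Hence $V_0\in H_e$ and $\|V_0\|_H^2\lesssim h^{-6}$.
Since $V_0=\partial_1$ in $R$ and $E\partial_1=0$, we have $\ell(V_0)=1$, and the terms with the factor $h^{-26}$ in \eqref{norm} vanish.
In $K$, we have $EV_0=EZ_2$ and
$$
\nabla b_0+3V_0=\big(3-c(1-y_2^2)^{-1}\big)\partial_1+3Z_2=O(h^2)+3Z_2.
$$
Thus $h^{-10}\int_K|e_3(V_0)|^2\lesssim h^{-6}$.
Together with \eqref{collar}, this proves the lemma.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{M1}]
We apply Lemma \ref{rouche} to the space $\cH$ of square integrable triples with the norm \eqref{norm}, and to $X=e_3(H_e)$.
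By \eqref{basic}, $X$ is closed and can be identified with $H_e$.
Let $J$ multiply the three summands by $1$, $0$, and $1/3$, and set
$$
q=(0,\ I_K\partial_1,\ 0),\qquad TV=\big(0,\ V-\ell(V)I_K\partial_1,\ 0\big).
$$
Then $N_{3+s}=N_3(I+sJ)$ and $e_{3+s}(V)=\Phi_sV$, so the form in \eqref{degenerate} is $a^A_{3+s}$.
By \eqref{norm}, \eqref{basic}, and Lemma \ref{upper},
$$
\|T\|\lesssim1,\qquad\|q\|\sim h^{-4},\qquad\|\ell\|\gtrsim h^3.
$$
In particular, $n=\|\ell\|\,\|q\|\gtrsim h^{-1}$.

To estimate $\dist(q,X)$, consider the functional
$$
\rho(b,S,E)=\int_K(y_1+h)\,S\cdot\partial_1.
$$
Its norm on $\cH$ is $O(h^7)$ by \eqref{norm}, and its norm on $X$ is $O(h^{15/2})$ by \eqref{stress}.
Decomposing $q$ orthogonally with respect to $X$, we find
$$
h^3\sim\rho(q)\lesssim h^{15/2}\|q\|+h^7\dist(q,X)\lesssim h^{7/2}+h^7\dist(q,X).
$$
Hence $\dist(q,X)\gtrsim h^{-4}\sim\|q\|$ for small $h$.

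Lemma \ref{rouche} now applies with an absolute constant $M$.
It gives $s=O(h)$ and a nonzero $V\in H_e$ such that $a^A_{3+s}(V,W)=0$ for all $W\in H_e$.
By symmetry, the same holds if $W$ changes sign under the reflection.
Thus $3+s$ is an eigenvalue of $A$.

By Lemma \ref{laminate} and \eqref{isolated}, there is a polygon $\Sigma$ such that $\mu_{\Sigma,\nu}$ has a nonreal eigenvalue $z=3+O(h)$.
Define
$$
\lambda=-\tfrac12+\sqrt{\tfrac94-z},
$$
where the root has positive real part.
Then $(1-\lambda)(2+\lambda)=z$, $0<\re\lambda+1/2\lesssim h$, and $|\im\lambda|=\sqrt3/2+O(h)$.
This gives \eqref{exponent}, and Lemma \ref{reduction} provides the solution $(u,p)$.

We turn to the assertion $(a)$.
The field $v=\re u$ is not zero, because $\im u$ is a multiple of a dilate of $v$.
With $\varrho=\exp(-2\pi/|\im\lambda|)$, it satisfies $v(\varrho x)=\varrho^{\re\lambda}v(x)$.
Hence $v$ is unbounded near the origin, and in particular $\cE v\ne0$.
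The integrals of $|v|^q$ and $|\cE v|^q$ over $B_{\varrho^k}\setminus B_{\varrho^{k+1}}$ form geometric sequences with ratios $\varrho^{3+q\re\lambda}$ and $\varrho^{3+q(\re\lambda-1)}$.
This proves $(a)$.

To prove $(b)$, suppose that \eqref{green} holds, and let $f$ be supported in $B_{1/4}$.
Then $|v_f|\le C\|f\|_{L^1}$ in $B_2\setminus B_{1/2}$.
By the Caccioppoli inequality (see \cite{GM}), we have $\|v_f\|_{W^{1,2}(G)}\le C\|f\|_{L^1}$ in the annulus $G=B_{3/2}\setminus\overline{B_1}$.
Using a cutoff function and Bogovski\u{\i}'s theorem in $G$, we find divergence-free fields $\tilde u$ and $\tilde v$ that agree with $u$ and $v_f$ in $B_1$ and vanish outside $B_{3/2}$, with $\|\tilde v\|_{W^{1,2}(G)}\le C\|f\|_{L^1}$.
The equations for $v_f$ and $u$ give
$$
\int_{B_2}f\cdot u\,dx=\int_{B_2}\mu\,\big(\cE v_f:\cE\tilde u-\cE u:\cE\tilde v\big)\,dx.
$$
The integrand on the right vanishes outside $G$, so the integral is bounded by $C\|f\|_{L^1}$ with $C$ independent of $f$.
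Thus $u\in L^\infty(B_{1/4})^3$, which contradicts $(a)$.
\end{proof}

\subsection{Proof of Theorem \ref{M2}}
After multiplying $\mu$ and $p$ by a constant, we have $1\le\mu\le\nu$ for some $\nu$.
By Lemma \ref{reduction}, $u=u_{\lambda,V}$, where $z=(1-\lambda)(2+\lambda)\ge2$ and
$$
0=a_z^\mu(V,\overline V)=\int_\bS\mu\Big(\tfrac32(z-2)|b|^2+\tfrac12|\nabla b+zV|^2+z|E_0V|^2\Big).
$$
If $\lambda<0$, then $z>2$, so $b=0$ and hence $V=0$.
If $\lambda=0$, then \eqref{strain} shows that $\cE u=0$.
A rigid motion that is homogeneous of degree $0$ is constant.
\qed

\subsection{Proof of Theorem \ref{M3}}
For $\sigma\in\bC$ and $\varepsilon\ge0$, consider the following bilinear form in $(U,P),(U',P')\in W^{1,2}(\bS)^3\times L^2(\bS)$:
$$
\mathcal A_\varepsilon(\sigma)=\int_\bS\big(\mu\,\cE u:\cE u'+P\dv u'+P'\dv u-\varepsilon\mu^{-1}PP'\big),
$$
where $u=r^\sigma U$, $u'=r^{-1-\sigma}U'$, and the derivatives are taken in $\bR^3$.
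If $\sigma\ne-2$, the map $U\mapsto(\dv u)|_\bS$ is onto $L^2(\bS)$.
For $\sigma=-1/2$, the first term of the form is coercive on the kernel of this map, by \eqref{pairing} and Lemma \ref{korn1}.
Hence the saddle point operator $\mathcal A_0(-1/2)$ is invertible.
The difference $\mathcal A_0(\sigma)-\mathcal A_0(-1/2)$ is compact, since each of its terms contains $U$ or $U'$ without derivatives.
Thus $\mathcal A_0(\sigma)$ is Fredholm of index zero, and it is invertible outside a discrete set.

This set contains $\lambda$.
Indeed, for the solution $u$ of Theorem \ref{M1}, the functional $U'\mapsto\int_\bS\mu\,\cE u:\cE u'$ vanishes whenever $\dv u'=0$, by \eqref{pairing}.
So it equals $-\int_\bS P\dv u'$ for some $P\in L^2(\bS)$.

Take a small circle around $\lambda$ on which $\mathcal A_0$ is invertible.
For small $\varepsilon$, the inverses of $\mathcal A_\varepsilon$ are uniformly bounded on the circle.
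If they existed in the whole disc for a sequence $\varepsilon\to0$, the maximum principle would make $\mathcal A_0(\lambda)$ invertible.
Therefore, for $\varepsilon=1/\Lambda$ with $\Lambda$ large, $\mathcal A_\varepsilon(\lambda_\Lambda)$ has a nonzero element $(U,P)$ in its kernel, where $\lambda_\Lambda\to\lambda$.
Then $P=\Lambda\mu\dv u$ on $\bS$, so $U\ne0$.
Taking $u'=\int_0^\infty t^{\lambda_\Lambda}\phi(tx)\,dt$ as in the proof of Lemma \ref{reduction}, we see that $u=r^{\lambda_\Lambda}U$ solves the Lam\'e system in $\bR^3\setminus\{0\}$.
Since $\re\lambda_\Lambda>-1/2$ and a point has zero capacity, it is a weak solution in $\bR^3$.
\qed

\section{Appendix}\label{Sec5}

We prove here two inequalities of Korn type and the compactness lemma for laminates.

\begin{lemma}\label{korn1}
Let $z>2$, and let $G$ be either $\bS$ or a coordinate rectangle in $Q$ with sides at least $1/4$.
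Then for $V\in H$,
$$
\|V\|_{W^{1,2}(G)}+\|\dv V\|_{W^{1,2}(G)}\lesssim_z\|e_z(V)\|_{L^2(G)}.
$$
\end{lemma}

\begin{proof}
Let $e_z(V)=(b,S,E_0V)$.
Korn's second inequality and interpolation give
$$
\|V\|_{W^{1,2}(G)}\lesssim\|EV\|_{L^2(G)}+\|V\|_{W^{-1,2}(G)},
$$
uniformly over the rectangles in question.
We have $|EV|\le|E_0V|+|b|$, and the identity $zV=S-\nabla b$ bounds the last norm by $\|S\|_{L^2(G)}+\|b\|_{L^2(G)}$, up to a constant.
The same identity then bounds $\nabla b$ in $L^2(G)$.
\end{proof}

\begin{lemma}\label{korn2}
Let $K$, $w$, $\ell$, and $H_e$ be as in Section \ref{Sec4}.
If $h$ is small, then for $V\in H_e$,
$$
\|V-\ell(V)\partial_1\|_{L^2(K)}\lesssim h^{1/2}\|EV\|_{L^2(K)}.
$$
\end{lemma}

\begin{proof}
Neither side changes if we subtract a multiple of $\partial_1$ from $V$, so we may assume that $V^1$ has mean zero in $K$.
The functions $V^2$ and $D_2V^1-D_1V^2$ are odd in $y_2$ and also have mean zero.
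By the Euclidean Korn and Poincar\'e inequalities and \eqref{components},
\begin{align*}
h^{-1}\|V\|_{L^2(K)}+\|DV\|_{L^2(K)}&\lesssim\sum_{i,j}\|D_iV^j+D_jV^i\|_{L^2(K)}\\
&\lesssim\|EV\|_{L^2(K)}+h\|V\|_{L^2(K)}+h^2\|DV\|_{L^2(K)}.
\end{align*}
The last two terms can be absorbed.
The scaled trace inequality then gives
$$
\|V^1(0,\cdot)\|_{L^4((-h,h))}\lesssim h^{1/4}\|EV\|_{L^2(K)}.
$$
Since $w\sim h^3$, H\"older's inequality yields $|\ell(V)|\lesssim h^{-1/2}\|EV\|_{L^2(K)}$.
The lemma follows because $\|\partial_1\|_{L^2(K)}\lesssim h$.
\end{proof}

\begin{lemma}\label{divcurl}
In the setting of the proof of Lemma \ref{laminate}, let $\xi_k=\chi_k-(1-\theta)$.
Then
$$
\xi_k(I-P_j)e_k\to0\quad\text{and}\quad\xi_kP_jA_ke_k\to0\quad\text{weakly in }\,L^2(Q).
$$
\end{lemma}

\begin{proof}
Both sequences are bounded in $L^2(Q)$, so it suffices to test their components with $\psi\in C_0^\infty(Q)$.
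Note that $\xi_k\to0$ weakly$^*$ in $L^\infty(Q)$, and that $\xi_k$ is constant along the unit field $\tau=n_j^\perp$.

With $b_k=\dv V_k$, the components of $(I-P_j)e_k$ are constant multiples of
$$
b_k,\qquad\tau\cdot\nabla b_k+z_k\,\tau\cdot V_k,\qquad\tau\cdot\nabla_\tau V_k-\tfrac12b_k.
$$
By Rellich's theorem, each of them has the form $\tau\cdot\nabla F_k+F_k'$, where $F_k$ and $F_k'$ converge strongly in $L^2(Q)$.
Hence
$$
\int_Q\psi\,\xi_k\,(\tau\cdot\nabla F_k+F_k')=\int_Q\xi_k\big(\psi F_k'-F_k\dv(\psi\tau)\big)\to0.
$$

For the second assertion, write $\xi_k=\gamma_k''(\varphi_j)$, where $\gamma_k$ is periodic and $|\gamma_k|+|\gamma_k'|\lesssim1/k$.
Define
$$
W_k=\nabla\Delta_\bS^{-1}\big(\psi\gamma_k'(\varphi_j)-c_k\big),\qquad W_k'=\nabla^\perp\big(\psi\gamma_k(\varphi_j)\big),
$$
where $c_k$ is the mean of $\psi\gamma_k'(\varphi_j)$ over $\bS$.
Both sequences tend to zero weakly in $H$.
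Moreover, $W_k\to0$ in $W^{1,2}(\bS)$ and $\dv W_k'=0$, so that in $L^2(\bS)$,
\begin{align*}
e_{z_k}(W_k)&=(0,\ \psi\,\xi_k\nabla\varphi_j,\ 0)+o(1),\\
e_{z_k}(W_k')&=(0,\ 0,\ \psi\,\xi_k\nabla\varphi_j\odot\nabla^\perp\varphi_j)+o(1).
\end{align*}
By \eqref{hconv}, we have $a^{A_k}_{z_k}(V_k,W_k)\to0$ and $a^{A_k}_{z_k}(V_k,W_k')\to0$.
Since $z\ne0$ and $\psi$ is arbitrary, these two limits show that the two components of $\xi_kP_jA_ke_k$ tend to zero weakly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS}
M. Camar-Eddine and P. Seppecher,
\emph{Determination of the closure of the set of elasticity functionals},
Arch. Ration. Mech. Anal. 170 (2003).

\bibitem{CD}
J. Choi and H. Dong,
\emph{Gradient estimates for Stokes systems with Dini mean oscillation coefficients},
arXiv:1803.05560.

\bibitem{CDX}
J. Choi, H. Dong, and L. Xu,
\emph{Gradient estimates for Stokes and Navier-Stokes systems with piecewise DMO coefficients},
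arXiv:2105.05429.

\bibitem{CL}
J. Choi and K.-A. Lee,
\emph{The Green function for the Stokes system with measurable coefficients},
Commun. Pure Appl. Anal. 16 (2017).

\bibitem{DG}
E. De Giorgi,
\emph{Un esempio di estremali discontinue per un problema variazionale di tipo ellittico},
Boll. Un. Mat. Ital. (4) 1 (1968).

\bibitem{DLX}
H. Dong, H. Li, and L. Xu,
\emph{On higher regularity of Stokes systems with piecewise H\"older continuous coefficients},
arXiv:2309.06722.

\bibitem{ES}
L. Escauriaza and J. K. Seo,
\emph{Regularity properties of solutions to transmission problems},
Trans. Amer. Math. Soc. 338 (1993).

\bibitem{FM}
G. A. Francfort and F. Murat,
\emph{Homogenization and optimal bounds in linear elasticity},
Arch. Rational Mech. Anal. 94 (1986).

\bibitem{Ga}
G. P. Galdi,
\emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations},
2nd ed., Springer, 2011.

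\bibitem{GM}
M. Giaquinta and G. Modica,
\emph{Nonlinear systems of the type of the stationary Navier-Stokes system},
J. Reine Angew. Math. 330 (1982).

\bibitem{Kn}
D. Knees,
\emph{On the regularity of weak solutions of quasi-linear elliptic transmission problems on polyhedral domains},
Z. Anal. Anwendungen 23 (2004).

\bibitem{KMR}
V. A. Kozlov, V. G. Maz'ya, and J. Rossmann,
\emph{Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations},
Amer. Math. Soc., 2001.

\bibitem{KMS}
V. A. Kozlov, V. G. Maz'ya, and C. Schwab,
\emph{On singularities of solutions to the Dirichlet problem of hydrodynamics near the vertex of a cone},
J. Reine Angew. Math. 456 (1994).

\bibitem{Ma}
V. G. Maz'ya,
\emph{Examples of nonregular solutions of quasilinear elliptic equations with analytic coefficients},
Funct. Anal. Appl. 2 (1968).

\bibitem{MC}
G. W. Milton and A. V. Cherkaev,
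\emph{Which elasticity tensors are realizable?},
J. Eng. Mater. Technol. 117 (1995).

\bibitem{MW}
M. Mitrea and M. Wright,
\emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains},
Ast\'erisque 344 (2012).

\bibitem{MT}
F. Murat and L. Tartar,
\emph{$H$-convergence},
in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.

\end{thebibliography}

\end{document}
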